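\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand\cK{\mathcal K}
\newcommand\cS{\mathcal S}
\newcommand\tcP{\widetilde{\mathcal P}}
\newcommand\PP{\tcP_{m_1,m_2}(F;\alpha_1,\alpha_2)}
\newcommand\oi{[0,1]}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\sK{\mathsf K}
\newcommand\dmin{d_{\min}}
\newcommand\E{\operatorname{\mathbb E}}
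\newcommand\Spec{\operatorname{Spec}}
\newcommand\Rea{\operatorname{Re}}
\newcommand\bs{\mathbf s}
\newcommand\bt{\mathbf t}

\title{Quasi-random graphs and subgraph counts across a cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a graph $F$ with $m=m_1+m_2$ vertices. Suppose that, for every cut of a
large graph $G$ into parts of relative sizes $\alpha_1$ and $\alpha_2$, the
number of copies of $F$ with $m_i$ vertices in part $i$ is as in $G(n,p)$.
Janson showed that $G$ is then quasi-random unless $\alpha_1$ lies in a finite
exceptional set, and conjectured that the exceptions are harmless if $F$ has
more than one edge. Wang, Wang and Yue refuted this for the triangle and left
the classification open. We prove the conjecture, at every density $p$, for all
large connected graphs $F$ with a bounded ratio of maximum to minimum degree,
leaving at most the one value $\alpha_1=m_2/m$ undecided. No value is left if
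$m$ is even and $m_1\ne m_2$. This covers large connected regular graphs, large
connected graphs of bounded degree, and almost all graphs. The result follows
from a rigidity theorem for graphons whose subgraph kernel has few non-zero
Hoeffding components.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Quasi-random graph sequences, introduced by Thomason \cite{Thomason} and by
Chung, Graham and Wilson \cite{CGW}, can be recognized by counting copies of a
single graph $F$. The total number of copies is never enough, but Simonovits
and S\'os \cite{SS} showed that the numbers of copies inside all vertex subsets
are. A series of later papers \cite{CG,SY,HL,JS,HHL} asks what happens when the
copies are counted across a partition with parts of prescribed sizes.

Janson \cite{J} treated these questions in a common framework, with $r$ parts
of relative sizes $\alpha_i$ and copies of $F$ that have $m_i$ vertices in part
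$i$. He showed that such a test is blind to the Hoeffding components of certain
\emph{bad} degrees of the subgraph kernel, and that it detects all the others.
If no degree is bad, the test forces quasi-randomness. He conjectured that the
same is true in the presence of bad degrees, provided $r>1$ and $F$ has more
than one edge \cite[Conjecture 6.7]{J}.

Wang, Wang and Yue \cite{WWY} proved this conjecture for $r\ge3$, where only
the degree 1 can be bad. For $r=2$, that is, for cuts, any degree below $|F|$
can be bad. They showed that the conjecture then fails for the triangle, and
they left the classification for two parts open. We know of no positive result
in the literature for a connected graph $F$ and a cut with a bad degree larger
than 1.

The purpose of this paper is to settle the problem for cuts, up to one cut
size, for all large connected graphs $F$ whose degrees are within a constant
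factor of each other (Theorem~\ref{Tmain}). For given $m_1$ and $m_2$ there are
up to $m_1m_2$ cut sizes with a bad degree. We show that, for every density
$p$, all of them force quasi-randomness, except possibly $\alpha_1=m_2/|F|$.
This is the cut size at which the counterexample for the triangle occurs. If
$|F|$ is even and $m_1\ne m_2$, there is no exception at all.

The reduction to graphons with two types, on which the case of degree 1 rests
\cite{JS,WWY}, is not available here. We use instead that the bad degrees form
a thin set, so that the density of $F$, as a function of the vertex weights, is
a polynomial with few terms along every line through the uniform weight. Such a
polynomial cannot be small throughout a disc. On the other hand, we show that
for a non-constant graphon it does become exponentially small at suitable
complex weights. The outcome is a rigidity theorem (Theorem~\ref{T1}), whose
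proof takes up Section~\ref{Spf}.

We do not obtain a complete classification. The cases that remain are described
in Section~\ref{Sfurther}.

\section{Notation and some background}\label{Snot}

\subsection{General notation}
Graphs are finite and simple, and $[n]:=\{1,\dots,n\}$. The graph $F$ has
vertex set $[m]$ and $e_F$ edges. Its degrees are $d_1,\dots,d_m$, with minimum
$\dmin$ and maximum $\Delta$. We say that $F$ is \emph{$D$-almost regular} if
$\Delta\le D\dmin$; in this case
\begin{equation}\label{eF}
 e_F\ge m\Delta/(2D).
\end{equation}
For a set $H$ of edges, $V(H)$ is the set of their endpoints. Lebesgue measure
on $\oi$ is denoted by $\mu$, and the point mass at $x$ by $\delta_x$. The
letter $C$ stands for positive constants that depend at most on $D$ and may
change between occurrences.

\subsection{Subgraph counts}
For subsets $U_1,\dots,U_m$ of the vertex set of a graph $G$, count the
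injective homomorphisms $F\to G$ that map each vertex $i$ into $U_i$. Let
$\widetilde N(F,G;U_1,\dots,U_m)$ be the average of this count over the $m!$
orderings of the sets. In a list of arguments, $U^j$ means $j$ repetitions of
$U$.

\begin{assumptions}\label{AAA}
$m_1$ and $m_2$ are positive integers with $m_1+m_2=m$; $\alpha_1$ and
$\alpha_2$ are positive reals with $\alpha_1+\alpha_2=1$; $e_F>0$; and $0<p<1$.
\end{assumptions}

\begin{definition}[\cite{J}]
A graph sequence $(G_n)$ with $|G_n|\to\infty$ has the property $\PP$ if
\[
 \widetilde N(F,G_n;U_1^{m_1},U_2^{m_2})
 =p^{e_F}|U_1|^{m_1}|U_2|^{m_2}+o(|G_n|^m),
\]
uniformly for disjoint $U_1,U_2\subseteq V(G_n)$ with
$|U_i|=\lfloor\alpha_i|G_n|\rfloor$. The property is \emph{$p$-quasi-random} if
it holds exactly for the sequences that converge to the constant graphon $p$.
\end{definition}

Nothing is lost by assuming $\alpha_1+\alpha_2=1$, since the property is always
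$p$-quasi-random when $\alpha_1+\alpha_2<1$ \cite[Corollary 5.6]{J}.

\begin{example}\label{Eold}
The property $\tcP_{1,1}(\sK_2;\frac12,\frac12)$ is not $p$-quasi-random
\cite{CGW}, and neither is $\tcP_{2,1}(\sK_3;\frac13,\frac23)$
\cite[Proposition 1.8]{WWY}. Both have
\begin{equation}\label{rev}
 (\alpha_1,\alpha_2)=(m_2/m,\;m_1/m).
\end{equation}
We call \eqref{rev} the \emph{reversed} cut. When $m_1=m_2$, it is a bisection.
\end{example}

\section{Transfer to graphons}\label{Stransfer}

A graphon is a symmetric measurable function $W:\oi^2\to\oi$; see \cite{Lovasz}
for the general theory. Let
\[
 \Psi(x_1,\dots,x_m):=\prod_{vv'\in E(F)}W(x_v,x_{v'}),
\]
and let $f$ be the average of $\Psi$ over all permutations of the variables.
For complex measures $\nu_1,\dots,\nu_m$ and $\nu$ on $\oi$ we write
\[
 \langle\nu_1,\dots,\nu_m\rangle:=\int f\dd\nu_1\cdots\dd\nu_m,
 \qquad P(\nu):=\langle\nu^m\rangle=\int\Psi\dd\nu^m .
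\]
The \emph{Hoeffding components} of $f$ are
\begin{equation}\label{fk}
 f_k(x_1,\dots,x_k):=
 \langle\delta_{x_1}-\mu,\dots,\delta_{x_k}-\mu,\mu^{m-k}\rangle,
 \qquad 0\le k\le m.
\end{equation}
Thus $f_0=P(\mu)$ is the density of $F$ in $W$. The sum of $f_k$ over all
$k$-element sets of variables is the projection of $f$ onto the space denoted
by $L^{2,\mathsf s}_k(\oi^m)$ in \cite{J}.

Put $\beta:=\alpha_1/\alpha_2$ and
\begin{equation}\label{ck}
 (1+t)^{m_1}(1-\beta t)^{m_2}=\sum_{k\ge0}c_kt^k .
\end{equation}
An integer $k\in[m]$ is \emph{bad} if $c_k=0$. The following result combines
\cite[Lemma 3.3, Theorem 5.3 and Corollary 5.11]{J}; the description of the bad
integers is due to Hatami, Hatami and Li \cite{HHL}.

\begin{prop}[\cite{J}]\label{PJ}
Under Assumptions~\ref{AAA}, the property $\PP$ is $p$-quasi-random if and only
if the following holds: every graphon $W$ such that $f_0=p^{e_F}$, and
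$f_k=0$ a.e.\ for each $k\in[m]$ that is not bad, is a.e.\ constant.
\end{prop}

As a polynomial in $\beta$, the coefficient $c_k$ has at most
$\min(k,m-k,m_1,m_2)$ positive roots, by Descartes' rule of signs. Summing over
$k$, we see that at most $m_1m_2$ values of $\alpha_1$ have a bad integer.

\section{The spectrum of a subgraph kernel}\label{Sspec}

\begin{definition}
The \emph{spectrum} $\Spec(F,W)$ is the set of $k\in[m]$ such that $f_k$ is not
a.e.\ zero. A set $\cK$ of integers is \emph{thin} if
$|\cK\cap I|\le3|I|^{2/3}$ for every finite interval $I$ of integers.
\end{definition}

Our applications rest on the next theorem, which is proved in
Section~\ref{Spf}.

\begin{theorem}\label{T1}
For every $D\ge1$ there is an $m_0=m_0(D)$ with the following property. Let $F$
be a connected $D$-almost regular graph with $m\ge m_0$ vertices, and let $W$
be a graphon with $P(\mu)>0$. Suppose that $\Spec(F,W)$ is thin and does not
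contain $2\lfloor m/2\rfloor$ or $m$. Then $W$ is a.e.\ constant.
\end{theorem}

The theorem makes no assumption on $W$ beyond $P(\mu)>0$. In particular, $m_0$
does not depend on the density, and $W$ may vanish on a set of positive
measure.

\begin{example}\label{Esmall}
Some lower bound on $m$ is needed for thinness to be informative. Let $F$ be
the path with four vertices, and let $W$ be $0$ on $[0,\frac12]^2$ and $1$
elsewhere. If the probability measure $\nu$ gives $[0,\frac12]$ mass
$t=\frac12+s$, then $P(\nu)$ is the probability that a $t$-random set of
vertices is independent:
\[
 P(\nu)=(1-t)^2(1+2t)=\tfrac12-\tfrac32s+2s^3 .
\]
Hence $\Spec(F,W)=\{1,3\}$. These are the bad integers for $m_1=m_2=2$ and
$\beta=1$. Scaling $W$, we find that $\tcP_{2,2}(F;\frac12,\frac12)$ is not
$p$-quasi-random for $p\le2^{-1/3}$. This cut too is reversed.
\end{example}

\section{Applications to subgraph count properties}\label{Sappl}

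The bad integers are the integral zeros of a Krawtchouk polynomial. Such zeros
have been much studied, see e.g.\ \cite{CS,KL}. We need only a crude bound, but
it has to hold for all real $\beta>0$, so we include a proof.

\begin{lemma}\label{Lthin}
The set of bad integers is thin, unless $m_1=m_2$ and $\beta=1$.
\end{lemma}

\begin{proof}
Let $u_k:=k!\,c_k$. Logarithmic differentiation of \eqref{ck} gives
\[
 u_{k+1}=\bigl(m_1-\beta m_2+(\beta-1)k\bigr)u_k+\beta k(k-m-1)u_{k-1}.
\]
If $k$ is bad, then $u_{k+1}\ne0$, since otherwise the recursion, run
backwards, gives $u_0=0$. Moreover, $u_{k+j}=R_j(k)u_{k+1}$, where $R_0=0$,
$R_1=1$ and
\[
 R_{j+1}(k)=\bigl(m_1-\beta m_2+(\beta-1)(k+j)\bigr)R_j(k)
 +\beta(k+j)(k+j-m-1)R_{j-1}(k).
\]
By induction, $R_j$ is a polynomial in $k$ of degree at most $j-1$, and the
coefficient of $k^{j-1}$ is $(\beta^j-(-1)^j)/(\beta+1)$. This vanishes only if
$\beta=1$ and $j$ is even. In that case another induction shows that the
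coefficient of $k^{j-2}$ is $(m_1-m_2)j/2$. Hence $R_j$ is not the zero
polynomial for any $j\ge1$, and at most $j-1$ pairs of bad integers have
difference $j$.

Consider the gaps between consecutive bad integers in an interval with $n$
elements. At most $n^{2/3}/2$ of them have length at most $n^{1/3}$, and at
most $n^{2/3}$ are longer. The interval thus contains at most
$1+\frac32n^{2/3}\le3n^{2/3}$ bad integers.
\end{proof}

\begin{theorem}\label{Tmain}
Let $F$ be a connected $D$-almost regular graph with $m\ge m_0(D)$ vertices,
and assume Assumptions~\ref{AAA}. Then $\PP$ is $p$-quasi-random in each of the
following cases:
\begin{enumerate}
\item[(i)] $\alpha_1\ne m_2/m$;
\item[(ii)] $m$ is even and $m_1\ne m_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases the set of bad integers is thin, by Lemma~\ref{Lthin}. By
\eqref{ck},
\[
 c_m=(-\beta)^{m_2},\qquad c_{m-1}=(-\beta)^{m_2}(m_1-m_2/\beta).
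\]
So $m$ is never bad, and $m-1$ is bad only for the reversed cut. In both cases,
therefore, neither $m$ nor $2\lfloor m/2\rfloor$ is bad. If $W$ is as in
Proposition~\ref{PJ}, then $\Spec(F,W)$ consists of bad integers, and $W$ is
a.e.\ constant by Theorem~\ref{T1}.
\end{proof}

\begin{corollary}
The conclusion of Theorem~\ref{Tmain} holds, simultaneously for all $m_1$,
$m_2$, $\alpha_1$ and $p$,
\begin{enumerate}
\item[(i)] for all but finitely many connected regular graphs;
\item[(ii)] for all but finitely many connected graphs with a given maximum
degree;
\item[(iii)] for a proportion $1-o(1)$ of the graphs with $m$ vertices, as
$m\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $D=1$, $D=\Delta$ and $D=2$, respectively. For (iii), recall that
$G(m,\frac12)$ is with high probability connected, with all degrees
$(\frac12+o(1))m$.
\end{proof}

\begin{example}
For $m_2=1$, the cut sizes with a bad integer are $\alpha_2=k/m$ for
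$1\le k\le m-1$, and the bad integer is then $k$ \cite{HHL}. The case $k=1$ is
settled in \cite{WWY}. For the graphs in Theorem~\ref{Tmain} we obtain all
$k\le m-2$, and also $k=m-1$ if $m$ is even. The triangle in
Example~\ref{Eold} has $m=3$ and $k=2$.
\end{example}

For complete graphs, the reversed cut with $m_1\ne m_2$ can be handled by a
short entropy argument. (Entropy is used in a similar way in \cite{LL}.) The
calculation also shows what is special about the triangle.

\begin{prop}
If $m\ge4$ and $m_1\ne m_2$, then $\tcP_{m_1,m_2}(\sK_m;m_2/m,m_1/m)$ is
$p$-quasi-random. Hence, for large complete graphs, only the bisection with
$m_1=m_2$ remains undecided.
\end{prop}

\begin{proof}
Let $j:=m_1-m_2\ne0$. With $\beta=m_2/m_1$, we find from \eqref{ck} that
\[
 m_1c_1=mj,\qquad 8m_1^2c_2=m\bigl((4m-3)j^2-m^2\bigr).
\]
If $4m-3$ divides $m^2$, then it divides $9$, which is impossible for $m\ge4$.
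Thus neither 1 nor 2 is bad.

Let $W$ be as in Proposition~\ref{PJ}. Since $\Psi=f$ and $f_1=f_2=0$, the
probability density $\psi:=\Psi/p^{e_F}$ has uniform two-dimensional marginals.
In particular $W>0$ a.e., and
\[
 \int\psi\log\Psi=\binom m2\int\log W=\int\log\Psi .
\]
The first integral is finite, since $x\log x$ is bounded on $\oi$. Hence
$\int(\psi-1)\log\psi=0$, so $\psi=1$ a.e. This implies $W=p$ a.e.\ by
\cite[(5.4)]{J}.
\end{proof}

\section{Further comments}\label{Sfurther}

\subsection{The reversed cut}
Theorem~\ref{Tmain} leaves the reversed cut open in two cases, for different
reasons. If $m_1=m_2$, then every odd integer is bad, so the bad set is not
thin. If $m$ is odd, then the bad set is thin but contains $m-1$, and the proof
of Lemma~\ref{Lpair} below breaks down. That lemma fails for the graphon of two
disjoint cliques of equal size, whose spectrum consists of the even numbers in
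$[m]$. We expect that only small graphs can exploit either possibility.

\begin{conj}
There are only finitely many connected graphs $F$ for which some property $\PP$
is not $p$-quasi-random.
\end{conj}

\subsection{Irregular and small graphs}
Lemma~\ref{Lthree} is the only place where the minimum degree is used; the rest
of the proof needs only \eqref{eF}. Graphs in which a few vertices meet most of
the edges seem to need a different method. The constant $m_0(D)$ is effective,
but it is large and we have not computed it.

\begin{problem}
Is there any connected graph $F$ with a counterexample at a cut that is not
reversed?
\end{problem}

\section{Proof of Theorem~\ref{T1}}\label{Spf}

Let $F$ and $W$ be as in the theorem. We assume throughout that $m$ is large in
terms of $D$, and that $W$ is not a.e.\ constant. Put
\[
 \cK:=\Spec(F,W),\qquad \cK_0:=\cK\cup\{0\},\qquad Z:=P(\mu)>0 .
\]
Let $w_0$ and $w_1$ be the essential infimum and supremum of $W$. After a
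change on a null set, $w_0\le W\le w_1$ everywhere.

We first show that $w_0>0$. We then bound $T:=\Delta\log(w_1/w_0)$ by
$C\log m$, and next by $C\log\log m$. At that point a cluster expansion applies
and yields a contradiction. Two facts on polynomials with few terms are
collected in Appendix~\ref{App}.

\subsection{Values on the diagonal}
We want to evaluate $P$ at measures with atoms, which requires suitable values
$W(y,y)$. The next lemma plays the role that Petrov's removal lemma
\cite{Petrov} has in \cite{JS}.

Call a function $\Phi(x_1,\dots,x_k)$ \emph{local} if it is a continuous
function of the rows $W(x_i,\cdot)\in L^1(\mu)$ and the numbers $W(x_i,x_j)$,
$i<j$. The functions $f_k$ in \eqref{fk} are local.

\begin{lemma}\label{Ltypes}
Let finitely many local functions be given, each vanishing a.e. For every $q$
and a.e.\ $(y_1,\dots,y_q)\in\oi^q$, the values $W(y_i,y_i)$ can be redefined
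in $[w_0,w_1]$ so that the given functions vanish at all tuples with entries in
$Y:=\{y_1,\dots,y_q\}$, repetitions allowed.
\end{lemma}

\begin{proof}
For a.e.\ tuple the $y_i$ are distinct, each $y_i$ is a Lebesgue point of the
$L^1$-valued map $x\mapsto W(x,\cdot)$, and each $(y_i,y_j)$ with $i\ne j$ is a
Lebesgue point of $W$. Let $k$ be the largest number of variables of the given
functions, let $\eps>0$, and let $n$ be large in terms of $k$ and $\eps$.

For each $i$, choose $n$ points at random in a short interval around $y_i$. If
the intervals are short enough, then with positive probability all of the
following hold. The rows of the points in group $i$ are within $\eps$ of
$W(y_i,\cdot)$. The values of $W$ between groups $i\ne j$ are within $\eps$ of
$W(y_i,y_j)$. The given functions vanish at all tuples of distinct chosen
points.

By Ramsey's theorem, group $i$ contains $k$ points between which all values of
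$W$ are within $\eps$ of some $u_i\in[w_0,w_1]$. Let $\eps\to0$ along a
sequence such that every $u_i$ converges, and let $W(y_i,y_i)$ be the limit.
The result follows by continuity.
\end{proof}

We apply the lemma to the functions $f_k$ with $k\in[m]\setminus\cK$, and call
the resulting $Y$, with its diagonal values, a \emph{set of types}. The tuple
$(y_1,\dots,y_q)$ can be taken from any prescribed set of positive measure. We
work with one set of types at a time.

A complex measure is \emph{admissible} if it is a linear combination of $\mu$
and the $\delta_y$, $y\in Y$. An admissible measure $h$ of total mass 0 is a
combination of the measures $\delta_y-\mu$. Hence
$\langle h^k,\mu^{m-k}\rangle=0$ for $k\notin\cK_0$, and
\begin{equation}\label{line}
 P(\mu+\zeta h)=\sum_{k\in\cK_0}b_k\zeta^k,\qquad b_0=Z,
\end{equation}
with coefficients $b_k$ depending on $h$. Since $m\notin\cK$, and
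$m-1\notin\cK$ if $m$ is odd, we also have
\begin{equation}\label{top}
 P(h)=0,\qquad\text{and}\qquad
 \langle h^{m-1},\delta_y\rangle=0\quad(y\in Y)\quad\text{if $m$ is odd}.
\end{equation}

The next proof is that of Griffiths' first inequality \cite{Griffiths}.

\begin{lemma}\label{Lpair}
Any two types $y,z\in Y$ satisfy $W(y,y)+W(z,z)\le2W(y,z)$.
\end{lemma}

\begin{proof}
Suppose not, and assume $W(y,y)\ge W(z,z)$. Identify $y$ with $1$ and $z$ with
$-1$. Then
\[
 W(\sigma,\sigma')=A_0+A_1(\sigma+\sigma')+A_2\sigma\sigma',
 \qquad A_0,A_2>0,\quad A_1\ge0 .
\]
For $S\subseteq[m]$, expanding the product $\Psi$ writes
$\sum_{\sigma\in\{\pm1\}^m}\Psi(\sigma)\prod_{v\in S}\sigma_v$ as a sum of
non-negative terms. If $|S|$ is even, one of them is positive, because the
connected graph $F$ has a set of edges whose vertices of odd degree are exactly
$S$. Let $h:=\delta_y-\delta_z$. If $m$ is even, then $S=[m]$ gives $P(h)>0$.
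If $m$ is odd, then the sets of size $m-1$ give
$\langle h^{m-1},\delta_y+\delta_z\rangle>0$. Both contradict \eqref{top}.
\end{proof}

In particular $W(x,x)\le2W(x,x')-w_0$ for $x,x'\in Y$. We may therefore include
in $Y$ a type $x$ with $W(x,x)$ as close to $w_0$ as we wish. For such an $x$,
put
\begin{equation}\label{G}
 G(t):=P\bigl((1-t)\delta_x+t\mu\bigr)
 =\sum_{i=0}^m\binom mi t^i(1-t)^{m-i}\langle\mu^i,\delta_x^{m-i}\rangle .
\end{equation}
By \eqref{line}, $G(1-\zeta)=\sum_{k\in\cK_0}b_k\zeta^k$ with $b_0=Z$.

\begin{lemma}
$w_0>0$.
\end{lemma}

\begin{proof}
Let $n:=|\cK|\le3m^{2/3}$. By \eqref{eF}, $n\Delta<e_F$, so every set of at
most $n$ vertices misses some edge of $F$. Hence
$\langle\mu^i,\delta_x^{m-i}\rangle\le W(x,x)$ for $i\le n$. It follows that
$|G(t)|\le3^m(W(x,x)+r^{n+1})$ for $|t|\le r\le1$, and Lemma~\ref{LA1} gives
\[
 Z\le(4m^2/r)^n\,3^m\bigl(W(x,x)+r^{n+1}\bigr).
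\]
If $w_0=0$, we can let $W(x,x)\to0$ and then $r\to0$, and obtain $Z=0$.
\end{proof}

From now on we replace $W$ by $W/w_0$, which does not change the spectrum. Then
\[
 0\le\ell:=\log W\le M:=\log(w_1/w_0),\qquad T=\Delta M>0,\qquad Z\ge1 .
\]
Changing one argument of $\Psi$ changes its value by a factor at most $e^T$.

\subsection{Two estimates of growth}

\begin{lemma}\label{Lgrowth}
Let $\nu$ be an admissible probability measure and $1\le n\le m$. Then
\[
 \log\langle\nu^n,\mu^{m-n}\rangle\le\log Z+3n^{2/3}(T+2)+n\log(n+1).
\]
\end{lemma}

\begin{proof}
Let $a_j:=\langle\nu^j,\mu^{m-j}\rangle$ and
$\phi_k:=\langle(\nu-\mu)^k,\mu^{m-k}\rangle$. Then $a_j\le e^Ta_{j-1}$ and
$a_j=\sum_{k\in\cK_0}\binom jk\phi_k$. Let $0=k_0<k_1<\dots<k_q$ be the
elements of $\cK_0$ that do not exceed $n$, and put
$A_l(j):=\sum_{i\le l}\binom j{k_i}|\phi_{k_i}|$. For $l\ge1$,
\[
 |\phi_{k_l}|\le e^Ta_{k_l-1}+A_{l-1}(k_l)\le2e^TA_{l-1}(k_l).
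\]
We claim that $A_l(j)\le Z(3e^T)^l(l+1)^j$ for all $j$. This is clear for
$l=0$, and by induction
\[
 A_l(j)\le Z(3e^T)^{l-1}\Bigl(l^j+2e^T\binom j{k_l}l^{k_l}\Bigr)
 \le Z(3e^T)^l(l+1)^j .
\]
Finally, $a_n\le A_q(n)$ and $q\le\min(n,3n^{2/3})$.
\end{proof}

\begin{lemma}\label{LZ}
$T\le C\log m$ and $\log Z\le C\log^5m$.
\end{lemma}

\begin{proof}
Let $G$ be as in \eqref{G}, with $W(x,x)$ very close to 1, and let
$\Lambda:=\max_{\oi}G\ge Z$.

\emph{Step 1: The bound on $T$.}
We have $\langle\mu^i,\delta_x^{m-i}\rangle\le2e^{iT}$, and thus
\begin{equation}\label{small}
 |G(t)|\le2\bigl(|1-t|+|t|e^T\bigr)^m\le15,\qquad |t|\le e^{-T}/m .
\end{equation}
Lemma~\ref{LA1} gives $\log Z\le Cm^{2/3}(T+\log m)$. Now take types $y,z$ with
$\ell(y,z)\ge M/2$, and let $\nu:=(\delta_y+\delta_z)/2$. By Jensen's
inequality and \eqref{eF}, $\log P(\nu)\ge e_FM/4\ge mT/(8D)$. Comparing with
Lemma~\ref{Lgrowth} for $n=m$, we obtain $T\le C\log m$.

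\emph{Step 2: A bound on a larger disc.}
Let $r:=1/(100(1+T))$. We claim that
\begin{equation}\label{disc}
 |G(t)|\le2\Lambda,\qquad |t|\le r .
\end{equation}
If $W(x,x)$ is close enough to 1, then resetting it to 1 changes $G$ by at most
$1\le\Lambda$ on the unit disc, and does not increase $G$ on $\oi$. So it
suffices to prove $|G(t)|\le G(4r)$ for $|t|\le r$ when $W(x,x)=1$.

Put $U:=W-1\ge0$, and expand $\Psi=\prod(1+U)$ as a sum over sets $H$ of edges.
The variables outside $V(H)$ integrate to 1. Let $S$ be the set of variables in
$V(H)$ that are integrated against $\mu$, and put $x_v:=x$ for $v\notin S$.
Then
\[
 G(t)=\sum_{S\subseteq[m]}t^{|S|}\int\Theta_S(1-t)\dd\mu^S,\qquad
 \Theta_S(\xi):=\sum_{H}\xi^{|V(H)\setminus S|}\prod_{vv'\in H}U(x_v,x_{v'}),
\]
where we sum over all $H$ such that $S\subseteq V(H)$ and every edge of $H$
meets $S$. Since $\Theta_S$ has non-negative coefficients, it suffices to show
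that
\begin{equation}\label{Theta}
 \Theta_S(1+r)\le4^{|S|}\,\Theta_S(1-4r).
\end{equation}

Order the edges of $F$, and let $H_0\subseteq H$ consist of the first edge of
$H$ at each $v\in S$. The sets $H$ with a given $H_0$ are the sets
$H_0\cup H'$, where $H'$ is an arbitrary subset of a set $E'$ determined by
$H_0$. (It consists of the edges that meet $S$ and, at each of their endpoints
in $S$, come after the first edge of $H_0$.) The contribution of these sets to
$\Theta_S(\xi)$ is a non-negative constant times
\[
 \xi^{|V(H_0)\setminus S|}\prod_{v'\notin V(H_0)}\bigl(1+\xi(Q_{v'}-1)\bigr),
 \qquad Q_{v'}:=\prod_{v:\,vv'\in E'}W(x_v,x)\ge1 .
\]
Here $|V(H_0)\setminus S|\le|S|$ and $\prod_{v'}Q_{v'}\le e^{T|S|}$. Moreover,
$(1+r)/(1-4r)\le e^{6r}$, and for $Q\ge1$,
\[
 \frac{1+(1+r)(Q-1)}{1+(1-4r)(Q-1)}\le1+6r\,\frac{Q-1}Q\le Q^{6r}.
\]
So the contribution at $\xi=1+r$ is at most $e^{6r(1+T)|S|}\le4^{|S|}$ times
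that at $\xi=1-4r$. This proves \eqref{Theta}, and hence \eqref{disc}.

\emph{Step 3: Truncation.}
Write $G(1-\zeta)=\sum_{k\in\cK_0}b_k\zeta^k$. By Step 1, $r\ge1/(C\log m)$.
Thus \eqref{disc} and Lemma~\ref{LA2} show that $|b_k|\le1/(3m)$ for
\[
 k>k_*:=C(\log m)(\log\Lambda+\log^2m).
\]
These terms contribute at most 1 when $|\zeta|\le1+1/m$. The remaining
polynomial has at most $Ck_*^{2/3}$ terms. By \eqref{small} and Step 1, it is
bounded by 16 for $|\zeta-1|\le m^{-C}$. Lemma~\ref{LA1} bounds its
coefficients, and hence $\Lambda$:
\[
 \log\Lambda\le Ck_*^{2/3}\log m
 \le C(\log m)^{5/3}(\log\Lambda+\log^2m)^{2/3}.
\]
It follows that $\log Z\le\log\Lambda\le C\log^5m$.
\end{proof}

\begin{corollary}\label{Crow}
For a.e.\ $y$ we have $\Delta\int\ell(y,s)\dd s\le C\log\log m$.
\end{corollary}

\begin{proof}
Let $n:=\lceil\log^6m\rceil\le m/2$ and $Y:=\{y\}$. Since $\ell\ge0$, Jensen's
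inequality and \eqref{eF} give
\[
 \log\langle\delta_y^n,\mu^{m-n}\rangle
 \ge e_F\frac{2n(m-n)}{m(m-1)}\int\ell(y,s)\dd s
 \ge\frac{n\Delta}{2D}\int\ell(y,s)\dd s .
\]
By Lemmas~\ref{Lgrowth} and \ref{LZ}, the left-hand side is at most
$Cn\log\log m$.
\end{proof}

\subsection{Three types}
Corollary~\ref{Crow} bounds $\ell$ only on average along each row. To exclude
large values on small sets, we show that \eqref{top} forces an approximate
triangle inequality.

\begin{lemma}\label{Lthree}
$T\le C\log\log m$.
\end{lemma}

\begin{proof}
Suppose that $T\ge C_1\log\log m$, where $C_1$ is large in terms of $D$. We
shall find an admissible $h$ of mass 0 with $P(h)>0$, contrary to \eqref{top}.

\emph{Step 1: Choice of types.}
Let $\eta:=M/40$. By Corollary~\ref{Crow}, $\int\ell(y,s)\dd s\le\eta/4$ for
a.e.\ $y$. By Jensen's inequality, $\iint\ell\le(\log Z)/e_F$. Markov's
inequality thus allows us to choose types $y,z,w,w'$ with
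\[
 \ell(y,z)\ge M/2,\qquad \ell(y,w),\,\ell(z,w)\le\eta,\qquad
 \ell(w,w')\le4(\log Z)/e_F .
\]
Let $\eps:=\ell(w,w)/2$. Lemma~\ref{Lpair} gives
$W(w,w)\le2W(w,w')-1\le W(w,w')^2$. Hence, by \eqref{eF} and Lemma~\ref{LZ},
\begin{equation}\label{eps}
 m\Delta\eps\le C\log^5m .
\end{equation}
In particular, $e^{\eps\Delta}\le1+2\eps\Delta\le2$. Lemma~\ref{Lpair} also
gives $W(y,w)\ge(1+W(w,w))/2\ge e^\eps$, and likewise $W(z,w)\ge e^\eps$.

Define $\theta_1,\theta_2>0$ by
\[
 \cosh\theta_1=e^{\eta-\eps}W(y,w),\qquad\cosh\theta_2=e^{\eta-\eps}W(z,w).
\]
Both values lie in $[e^\eta,e^{2\eta}]$. Since $\log\cosh$ is convex and
vanishes at 0, we have $\theta_1/\theta_2\in[\frac12,2]$. Also
$\cosh(\theta_1+\theta_2)\le2e^{4\eta}-1\le e^{8\eta}$. Let
\[
 \kappa_1:=\frac{\theta_2}{\theta_1+\theta_2},\qquad
 \kappa_2:=\frac{\theta_1}{\theta_1+\theta_2},\qquad
 h:=\kappa_1\delta_y+\kappa_2\delta_z-\delta_w .
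\]
Note that $\kappa_1,\kappa_2\in[\frac13,\frac23]$.

\emph{Step 2: A random factorization.}
Let $\xi$ and $\chi$ be independent random signs with $\E\xi=0$ and
$\E\chi=e^{-\eta}$. Define random functions $\varphi_+$ and $\varphi_-$ on
$\{y,z,w\}$ by
\[
 \varphi_\pm(y):=e^{\pm\theta_1\xi},\qquad
 \varphi_\pm(z):=e^{\mp\theta_2\xi},\qquad
 \varphi_\pm(w):=e^\eps\chi .
\]
The kernel $V(s,t):=\E[\varphi_+(s)\varphi_-(t)]$ is symmetric. It agrees with
$W$ when one argument is $w$, while $V(y,y)=V(z,z)=1$ and
$V(y,z)=\cosh(\theta_1+\theta_2)$. Hence $W=V\cdot(1+U)$ on $\{y,z,w\}^2$,
where $U\ge0$, $U(w,\cdot)=0$, and $u:=U(y,z)$ satisfies
\begin{equation}\label{u}
 1+u\ge e^{M/2-8\eta}\ge e^{M/4}.
\end{equation}

Orient the edges of $F$, and take an independent copy of
$(\varphi_+,\varphi_-)$ for each edge, assigning $\varphi_+$ to its tail and
$\varphi_-$ to its head. Let $h_v$ be $h$ multiplied by the $d_v$ functions
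assigned to $v$. Then
\[
 P(h)=\E\,\Xi,\qquad
 \Xi:=\int\prod_{vv'\in E(F)}\bigl(1+U(x_v,x_{v'})\bigr)\prod_v\dd h_v(x_v).
\]
We show that $\Xi>0$ for every outcome.

Fix an outcome, and let $s_v$ be the total mass of $h_v$. Because
$\kappa_1\theta_1=\kappa_2\theta_2$, we have $h_v(y)=\kappa_1p_v$ and
$h_v(z)=\kappa_2q_v$ with $p_v,q_v>0$ and $p_v^{\kappa_1}q_v^{\kappa_2}=1$.
Therefore $h_v(y)+h_v(z)\ge1$, while $|h_v(w)|=e^{\eps d_v}\le2$. Consequently,
\begin{equation}\label{sv}
 s_v\ge-2\eps\Delta,\qquad |s_v|\le3\bigl(h_v(y)+h_v(z)\bigr).
\end{equation}
If $s_v<0$, then $p_v,q_v\le6$, whence $p_v,q_v\ge6^{-2}$ and
\begin{equation}\label{108}
 h_v(y),\,h_v(z)\ge1/108 .
\end{equation}

\emph{Step 3: The negative masses are negligible.}
A \emph{configuration} is a set $H$ of edges together with a colouring
$\sigma:V(H)\to\{y,z\}$. For $\bt=(t_v)\in\mathbb R^m$, let $\Xi(\bt)$ be the
sum over all configurations of the weights
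\[
 \prod_{vv'\in H}U(\sigma_v,\sigma_{v'})\prod_{v\in V(H)}h_v(\sigma_v)
 \prod_{v\notin V(H)}t_v .
\]
Then $\Xi=\Xi(\bs)$, where $\bs:=(s_v)$. The polynomial $\Xi(\bt)$ is affine in
each variable and has non-negative coefficients. Its constant term is positive,
as a properly coloured spanning tree shows.

We claim that if $0\le t_{v'}\le|s_{v'}|$ for all $v'$, and $s_v<0$, then
\begin{equation}\label{Q}
 \frac{\partial\Xi}{\partial t_v}(\bt)\le Q\,\Xi(\bt)\big|_{t_v=0},
 \qquad Q:=\frac{108}{(1+u/6)^{\dmin/2}-1}.
\end{equation}
The derivative is the total weight, without the factor $t_v$, of the
configurations with $v\notin V(H)$. Consider one of them. Give each neighbour
$v'\notin V(H)$ of $v$ a provisional colour, namely the one with the larger
mass under $h_{v'}$. By \eqref{sv}, this mass is at least $t_{v'}/6$. Now all
neighbours of $v$ have colours, and some set $B$ of at least $d_v/2$ of them
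have the same colour.

Give $v$ the other colour, and add the edges from $v$ to a non-empty subset
$B'\subseteq B$, keeping the provisional colours in $B'$ only. By \eqref{108},
this multiplies the weight by at least $(u/6)^{|B'|}/108$. The sum of these
factors over $B'$ is at least $1/Q$. The new configurations have $v\in V(H)$,
and they are all distinct, since deleting the edges at $v$ recovers the old
configuration. This proves \eqref{Q}.

Let $\bs^+$ and $|\bs|$ be the vectors of positive parts and of absolute
values. Raising the coordinates with $s_v<0$ from $0$ to $|s_v|$ one at a time,
we get from \eqref{sv} and \eqref{Q} that
\[
 \Xi(|\bs|)\le(1+2\eps\Delta Q)^m\,\Xi(\bs^+).
\]
By \eqref{u}, $1+u/6\ge(1+u)^{1/6}\ge e^{M/24}$. Hence
$(1+u/6)^{\dmin/2}\ge e^{T/(48D)}\ge\log^6m$ if $C_1\ge288D$. Together with
\eqref{eps}, this gives $(1+2\eps\Delta Q)^m<2$. Therefore
\[
 \Xi(\bs)\ge2\,\Xi(\bs^+)-\Xi(|\bs|)>0 . \qedhere
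\]
\end{proof}

\subsection{A region without zeros}
By Lemma~\ref{Lthree}, $\lambda:=e^T\le(\log m)^C$. Let
\[
 \square(s,s';t,t'):=\ell(s,t)+\ell(s',t')-\ell(s,t')-\ell(s',t),
\]
and let $\Gamma\le2M$ be the essential supremum of $|\square|$. Put
\begin{equation}\label{rho}
 \rho:=T+\sqrt{\Delta\Gamma},\qquad R:=\frac1{100\lambda^4\rho}.
\end{equation}
Then $0<\rho\le C\log\log m$. The radius $R$ is large when $W$ is nearly
constant. This is what allows us to treat arbitrarily small $M$.

The function $(|\square|-\Gamma)_+$, its integral over $s$, and its integral
over $s$ and $t$, are local and vanish a.e. We add these to the functions in
Lemma~\ref{Ltypes}. We then fix a set of types $Y$ that contains
\begin{enumerate}
\item[(a)] a type $x$ with $\ell(x,x)\le\min(M/4,\,1/e_F)$;
\item[(b)] two types at which $\ell\ge M/2$;
\item[(c)] four types at which $|\square|\ge\Gamma/2$.
\end{enumerate}
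Define $g(s):=\ell(x,s)-\ell(x,x)$ and $\gamma(s,t):=\square(s,x;t,x)$, so that
\begin{equation}\label{gauge}
 \ell(s,t)=\ell(x,x)+g(s)+g(t)+\gamma(s,t).
\end{equation}
We have $g(x)=0$, $\gamma(x,\cdot)=0$ and $|g|\le M$. Also $|\gamma|\le\Gamma$
a.e.\ with respect to any product of two admissible measures.

For an admissible $\sigma$, let $\|\sigma\|$ be its total variation, and put
\[
 \nu_\sigma:=\sigma+\bigl(1-\sigma(\oi)\bigr)\delta_x .
\]
The next lemma is a polymer expansion, proved by the standard induction
\cite{GK,Dobrushin}. See \cite{Barvinok} for related results on graph
homomorphisms.

\begin{lemma}\label{Lzero}
For $\|\sigma\|\le R$ we have $P(\nu_\sigma)=W(x,x)^{e_F}e^{L(\sigma)}$, where
$L$ is analytic in the coefficients of $\sigma$ and $|L|\le2m$. As
$\sigma\to0$,
\begin{equation}\label{L}
\begin{split}
 L(\sigma)={}&\sum_v\log\Bigl(1+\int(e^{d_vg}-1)\dd\sigma\Bigr)\\
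 &+\sum_{vv'\in E(F)}\iint e^{d_vg(s)+d_{v'}g(t)}
 \bigl(e^{\gamma(s,t)}-1\bigr)\dd\sigma(s)\dd\sigma(t)+O(\|\sigma\|^3).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $n_v:=\int e^{d_vg}\dd\nu_\sigma=1+\int(e^{d_vg}-1)\dd\sigma$. Then
$|n_v-1|\le R\lambda T\le\frac12$. For $B\subseteq[m]$ with $|B|\ge2$, let
\[
 \omega(B):=\sum_H\int\prod_{vv'\in H}\bigl(e^{\gamma(x_v,x_{v'})}-1\bigr)
 \prod_{v\in B}\frac{e^{d_vg(x_v)}}{n_v}\dd\sigma(x_v),
\]
summing over the connected sets of edges $H$ with $V(H)=B$. For
$S\subseteq[m]$, let $\Xi_S$ be the sum of $\prod_i\omega(B_i)$ over all
families of disjoint such sets $B_i\subseteq S$. Insert \eqref{gauge} in
$\Psi$, and expand the product of the factors $1+(e^\gamma-1)$. Since
$\gamma(x,\cdot)=0$, this gives
\[
 P(\nu_\sigma)=W(x,x)^{e_F}\,\Xi_{[m]}\prod_vn_v .
\]

Each $H$ contains a spanning tree of $B$, and $B$ spans at most $\Delta|B|/2$
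edges of $F$. So $|\omega(B)|$ is at most the number of spanning trees of
$F[B]$ times
\[
 (2\lambda R)^{|B|}(e^\Gamma-1)^{|B|-1}e^{\Gamma\Delta|B|/2}.
\]
A given vertex lies in at most $(4\Delta)^{j-1}$ subtrees of $F$ with $j$
vertices. Using $e^{\Gamma\Delta/2}\le\lambda$ and
$e^\Gamma-1\le\lambda^2\Gamma$, we obtain
\[
 \sum_{B\ni v}2^{|B|}|\omega(B)|
 \le\sum_{j\ge2}(4\lambda^2R)^j(4\lambda^2\Delta\Gamma)^{j-1}\le\frac12 .
\]
Indeed, by \eqref{rho} and $\Delta\Gamma\le\min(\rho^2,2\rho)$, the first term
of the series is less than $0.01$ and its ratio is at most $0.32$.

For $v\in S$ we have
$\Xi_S=\Xi_{S\setminus v}+\sum_{v\in B\subseteq S}\omega(B)\,\Xi_{S\setminus B}$.
We show by induction on $|S|$ that $\Xi_S\ne0$ and
$|\Xi_S/\Xi_{S\setminus v}-1|\le\frac12$. The induction hypothesis gives
$|\Xi_{S\setminus B}|\le2^{|B|}|\Xi_{S\setminus v}|$, so this follows from the
last display.

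Thus $P(\nu_\sigma)/W(x,x)^{e_F}$ is a product of $2m$ analytic factors, each
within $\frac12$ of 1. Let $L$ be the sum of their principal logarithms. Then
$|L|\le2m$, and \eqref{L} holds because $\omega(B)=O(\|\sigma\|^{|B|})$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\sigma$ be admissible with $\|\sigma\|\le R/4$. For $\zeta\in\mathbb C$,
\[
 \mu+\zeta(\nu_\sigma-\mu)=\nu_{\sigma(\zeta)},\qquad
 \sigma(\zeta):=\zeta\sigma+(1-\zeta)\mu .
\]
Since $R\ge2/m$, we have $\|\sigma(\zeta)\|\le R$ for $|\zeta-1|\le1/m$. By
Lemma~\ref{Lzero} and the Schwarz lemma, $|L(\sigma(\zeta))-L(\sigma)|\le4$ for
$|\zeta-1|\le m^{-2}$. Apply Lemma~\ref{LA1} to the polynomial \eqref{line}
with $h=\nu_\sigma-\mu$. Using (a), we get
\[
 1\le Z\le(4m^4)^{|\cK|}\,e^{5+\Rea L(\sigma)}.
\]
Hence
\begin{equation}\label{lower}
 \Rea L(\sigma)\ge-N,\qquad N:=Cm^{2/3}\log m,\qquad\|\sigma\|\le R/4 .
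\end{equation}

Let $y,z\in Y$, possibly equal, and consider
$L(\tau_1\delta_y+\tau_2\delta_z)$, which vanishes at the origin. By the
Borel--Carath\'eodory inequality, \eqref{lower} bounds its Taylor coefficients
along the lines $\tau_2=0$ and $\tau_2=\pm\tau_1$. It follows that its
derivative with respect to $\tau_1$ at the origin is at most $CN/R$ in absolute
value, and that its mixed second derivative there is at most $CN/R^2$. By
\eqref{L}, this means that
\begin{equation}\label{d1}
 \Bigl|\sum_v(e^{d_vg(y)}-1)\Bigr|\le\frac{CN}R
\end{equation}
and
\begin{equation}\label{d2}
 \Bigl|(e^{\gamma(y,z)}-1)\sum_{(v,v')}e^{d_vg(y)+d_{v'}g(z)}
 -\sum_v(e^{d_vg(y)}-1)(e^{d_vg(z)}-1)\Bigr|\le\frac{CN}{R^2},
\end{equation}
where $(v,v')$ runs over the $2e_F$ ordered pairs of adjacent vertices.

Recall that $\lambda\le(\log m)^C$ and $1/R=100\lambda^4\rho$. The terms in
\eqref{d1} have the same sign, and absolute values at least
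$d_v|g(y)|/\lambda$. So \eqref{d1} and \eqref{eF} give
\begin{equation}\label{g}
 \Delta|g(y)|\le m^{-1/3}(\log m)^C\rho,\qquad y\in Y .
\end{equation}
In \eqref{d2}, the second sum is at most $m\lambda^2\Delta^2|g(y)g(z)|$ in
absolute value, and the first term is at least $2e_F\lambda^{-4}|\gamma(y,z)|$
in absolute value. Using \eqref{g} and \eqref{eF}, we obtain
\begin{equation}\label{gam}
 \Delta|\gamma(y,z)|\le m^{-1/3}(\log m)^C\rho^2,\qquad y,z\in Y .
\end{equation}

By \eqref{gauge}, each value of $\square$ on $Y$ is a signed sum of four values
of $\gamma$. Hence (c) and \eqref{gam} give
\[
 \Delta\Gamma\le m^{-1/3}(\log m)^C\rho^2 .
\]
For the two types $y,z$ in (b), it follows from (a) and \eqref{gauge} that
$M/4\le g(y)+g(z)+\gamma(y,z)$. Since $\rho\le C\log\log m$, \eqref{g} and
\eqref{gam} give
\[
 T\le m^{-1/3}(\log m)^C\rho .
\]
Consequently,
\[
 \rho=T+\sqrt{\Delta\Gamma}\le m^{-1/6}(\log m)^C\rho .
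\]
As $\rho>0$, this is impossible when $m$ is large in terms of $D$. Hence $W$ is
a.e.\ constant.
\end{proof}

\appendix

\section{Polynomials with few terms}\label{App}

The two estimates below are of a classical kind. The first is a weak form of
Tur\'an's lemma, see \cite{Nazarov}, and the second uses the multiplier method
from the theory of gap series. We give the short proofs. Let
\[
 \phi(\zeta)=\sum_{k\in\cS}b_k\zeta^k,\qquad \cS\subseteq\{0,\dots,m\},
\]
let $0<r\le1$, and suppose that $|\phi(\zeta)|\le A$ for $|\zeta-1|\le r$. Then
$|\phi(e^x)|\le A$ for complex $x$ with $|x|\le r/2$. We write $\partial$ for
$\mathrm d/\mathrm dx$.

\begin{lemma}\label{LA1}
If $|\cS|=n+1$, then $|b_k|\le(4m^2/r)^nA$ for every $k$.
\end{lemma}

\begin{proof}
Let $\psi(x):=\phi(e^x)$. For $k\in\cS$,
\[
 b_k=\prod_{k'\in\cS\setminus\{k\}}\frac{\partial-k'}{k-k'}\;\psi(0).
\]
The operator is a polynomial in $\partial$ of degree $n$, and the absolute
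values of its coefficients sum to at most $(m+1)^n$. By Cauchy's estimate,
$|\psi^{(j)}(0)|\le j!\,(2/r)^jA\le(2m/r)^nA$ for $j\le n$.
\end{proof}

\begin{lemma}\label{LA2}
If $\cS\setminus\{0\}$ is thin, then $|b_k|\le A\exp(C/r^2-kr/8)$ for every
$k$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Fix $k\in\cS$ and let $\psi(x):=e^{-kx}\phi(e^x)$. On the disc
$|x-r/4|\le r/8$ we have $|\psi|\le Ae^{-kr/8}$. Hence
$|\psi^{(j)}(r/4)|\le j!\,(8/r)^jAe^{-kr/8}$. Moreover,
\[
 b_k=\prod_{k'\in\cS\setminus\{k\}}\Bigl(1-\frac{\partial}{k'-k}\Bigr)\,\psi(r/4).
\]
Let $s_1\le s_2\le\dots$ be the distances $|k'-k|$. Thinness gives
$i\le4(3s_i)^{2/3}$, so $s_i\ge i^{3/2}/24$. Therefore
$\prod_i(1+y/s_i)\le\exp(Cy^{2/3})$ for $y>0$. Taking $y=j^{3/2}$, we see that
for $j\ge1$ the coefficient of $\partial^j$ in the operator is at most
$C^jj^{-3j/2}$ in absolute value. Consequently, by the Cauchy--Schwarz
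inequality,
\[
 |b_k|\le Ae^{-kr/8}\sum_{j\ge0}\frac{(C/r)^j}{\sqrt{j!}}
 \le\sqrt2\,A\exp\bigl((C/r)^2-kr/8\bigr). \qedhere
\]
\end{proof}

\end{document}
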